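\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hL}{\hat L}
\begin{document}
\begin{center}
{\Large\bf Chiral Symmetry and Kaon Polarizabilities at Two Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the electric and magnetic polarizabilities of the $K^\pm$, $K^0$ and $\pi^\pm$ through order $p^6$ in three-flavor chiral perturbation theory, for arbitrary $M_\pi/M_K$. This gives the first correction to the low-energy theorem for the charged kaon. It also gives the first nonvanishing terms for the neutral kaon and for the sum $\alpha_E+\beta_M$. The sums for the charged kaon and pion obey a relation that contains no coupling of order $p^6$. In the two-flavor limit the known pion formulas are recovered exactly.
\end{abstract}

\section{Introduction}
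The spontaneously broken chiral symmetry of QCD organizes the interactions of pions, kaons and the eta in powers of momenta and masses, with couplings $L_1,\ldots,L_{10}$ at order $p^4$ \cite{W,GL}. Among the predictions of this chiral perturbation theory ($\chi$PT) surveyed by Holstein \cite{H} is a theorem for Compton scattering. For $P=\pi^+,K^+,K^0$, with mass $M$, charge $Q$ and decay constant $F_P$, write
\begin{equation}
\alpha_E+\beta_M={\alpha M\,d_+\over(4\pi F_\pi)^4},\qquad
\alpha_E-\beta_M={8\alpha Q^2(L_9+L_{10})\over MF_P^2}+{\alpha M\,d_-\over(4\pi F_\pi)^4}.
\label{def}
\end{equation}
The theorem states that $d_\pm=0$ at one loop \cite{H,GP}. Thus $\alpha_E=-\beta_M$, and the charged kaon and pion values have the ratio $M_\pi F_\pi^2/M_KF_K^2$.

For pions the two-loop corrections are known in the two-flavor theory \cite{BGS,GIS0,GIS}, as is the strange quark mass dependence of some of its couplings at $m_u=m_d=0$ \cite{GHIS}. A kaon calculation was announced in Ref.~\cite{GIS0}, but we know of no published result. Stamen et al.\ \cite{St} noted this gap in their study of the proposed AMBER measurement. They estimated from $K^*$ exchange that $\alpha_E+\beta_M$ may be nearly half of $\alpha_E-\beta_M$. Lattice work on the kaon is also under way \cite{lat}.

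Here we obtain the complete order $p^6$ expressions for $d_\pm$, Eqs.~(\ref{plus}) and (\ref{minus}), for $m_u=m_d$. We do so by finding the meson pole in a constant field. The tools are proper time \cite{Sch} and the covariant background expansion \cite{BF,BCE}. Constant fields have been used for this purpose at one loop in Ref.~\cite{Tib}. Sections 2 and 3 treat the graphs, and Section 4 gives the results and checks.

\section{Mesons in a Constant Field}
We work in $4-2\epsilon$ Euclidean dimensions and set $\Pi=-iD$ and $\omega_{\mu\nu}=ieF_{\mu\nu}$. A field of charge $q$ then has $[\Pi_\mu,\Pi_\nu]=q\omega_{\mu\nu}$. To second order in $\omega$ the pole is at
\begin{equation}
\Pi^2+M^2+\Sigma=0,\qquad \Sigma=\sigma_1\tr\omega^2+\sigma_2\,\Pi\omega^2\Pi .
\end{equation}
The two operators in $\Sigma$ generate the non-Born Compton amplitude. At rest they equal $2e^2({\bf B}^2-{\bf E}^2)$ and $e^2M^2{\bf E}^2$, while $\Sigma=-4\pi M(\alpha_E{\bf E}^2+\beta_M{\bf B}^2)$. Below we set the decay constant to one, omit a factor $1/16\pi^2$ per loop, and use $\hL_i=16\pi^2L_i$. At order $p^6$ this gives
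\begin{equation}
d_+=-\sigma_2,\qquad M^2d_-=4\sigma_1-M^2\sigma_2 .
\label{dict}
\end{equation}

Apart from the straight-line gauge phase, the kernel of $e^{-\tau\Pi^2}$ at separation $z$ is \cite{Sch}
\begin{equation}
K=(4\pi\tau)^{\epsilon-2}\det{}^{1/2}\Big({q\omega\tau\over\sinh q\omega\tau}\Big)e^{-z\Omega z/4},
\qquad \Omega=q\omega(\coth q\omega\tau-1).
\label{heat}
\end{equation}
Let $\bar\mu^2=\mu^2e^{\gamma_E-1}$. For a meson $h$ of mass $m_h$ define $k_h=1+\ln(m_h^2/\mu^2)$ and
\begin{equation}
T_h=\Gamma(\epsilon)\Big({\bar\mu^2\over m_h^2}\Big)^\epsilon={1\over\epsilon}-k_h+{\cal O}(\epsilon),\qquad
A_h=-{m_h^2T_h\over1-\epsilon}.
\end{equation}
The tadpole $\av{\xi\xi^*}$ equals $A_h$ at zero field. Expanding Eq.~(\ref{heat}) at $z=0$ gives its shift and that of $\kappa_{\mu\nu}=\av{D_\mu\xi(D_\nu\xi)^*}$:
\begin{equation}
\delta A_h=-{q_h^2\,\epsilon T_h\over12m_h^2}\tr\omega^2,\qquad
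\delta\kappa=-{q_h\over2}A_h\omega+q_h^2T_h\Big({\omega^2\over6}-{\tr\omega^2\over24}\Big).
\label{tad}
\end{equation}

Now write $U=u\,e^{i\sqrt2\xi}u$ with $u=e^{i\phi/\sqrt2}$, and integrate over $\xi$. The background $\phi$ has only the entries $\phi_{ab}=\phi_{ba}^*=\varphi$. The flavors $(a,b,c)$ are $(u,s,d)$ for $K^+$, $(d,s,u)$ for $K^0$ and $(u,d,s)$ for $\pi^+$. A variation of $\phi$ can be undone by a change of the variable $\xi$. The irreducible functional of $\phi$ is therefore stationary exactly when the source of $\xi$ vanishes \cite{BF}, and its quadratic part locates the physical pole.

With ${\cal A}={\rm ad}\,\xi/\sqrt2$ and $u_\mu=D_\mu\phi+{\cal O}(\phi^3)$, the lowest order Lagrangian is
\begin{equation}
{\cal L}_2={1\over2}{\rm Tr}\Big(\cos{\cal A}\;u_\mu+{\sin{\cal A}\over{\cal A}}\nabla_\mu\xi\Big)^2-{1\over4}{\rm Tr}\,\chi(U+U^\dagger).
\label{L2}
\end{equation}
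The ${\cal O}(\phi^2)$ connection in $\nabla_\mu$ does not contribute, since it multiplies the vacuum value of a vector, which is zero in a constant field. The terms $\phi\xi^3$ give the sunset graph of Section 3. The flavor-neutral terms quadratic in $\varphi$ are
\begin{equation}
|D\varphi|^2\Big(1-{\rho_2\over2}+{\rho_4\over12}\Big)
+M^2|\varphi|^2\Big[1-\sum_{f=a,b}\Big({\xi^2\over2}-{\xi^4\over12}\Big)_{ff}\Big],
\end{equation}
where $\rho_n=\sum_j(-1)^j\binom nj(\xi^{n-j})_{aa}(\xi^j)_{bb}$. On shell they reduce to
\begin{equation}
M^2|\varphi|^2\big[-\xi_{aa}\xi_{bb}+\tfrac13(\xi^3)_{aa}\xi_{bb}+\tfrac13\xi_{aa}(\xi^3)_{bb}-\tfrac12(\xi^2)_{aa}(\xi^2)_{bb}\big].
\label{os}
\end{equation}
Let $D_{fg}$ be the propagator of $\xi_{ff}$ into $\xi_{gg}$, and $C_{fg}$ its value at the origin. In terms of the $\pi^0$ and $\eta$ propagators,
\[
D_{uu}=D_{dd}=\tfrac12D_\pi+\tfrac16D_\eta,\quad D_{ud}=D_{uu}-D_\pi,\quad
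D_{us}=D_{ds}=-\tfrac12D_{ss}=-\tfrac13D_\eta .
\]
At one loop the mass shift is $-M^2C_{ab}$, which is independent of the field. The coefficient of $\Pi^2$ is shifted by
\begin{equation}
\zeta=-\tfrac12(2A_{ab}+A_{ac}+A_{cb}+C_{aa}+C_{bb}-2C_{ab}).
\end{equation}

There are three factorizable two-loop terms. The first is the average of the quartic part of Eq.~(\ref{os}). The second comes from a charged tadpole inserted in $\av{\xi_{aa}\xi_{bb}}$. Contracting $\xi_{fg}\xi_{gf}$ in the $\xi^4$ part of Eq.~(\ref{L2}) gives for this insertion
\begin{equation}
-A_{fg}\Big[{1\over6}(\xi_{ff}-\xi_{gg})\Big({\delta S_0\over\delta\xi_{ff}}-{\delta S_0\over\delta\xi_{gg}}\Big)+m_{fg}^2\xi_{ff}\xi_{gg}\Big],
\end{equation}
with $S_0$ the free action. The third is $M^2C_{ab}\zeta$, from iterating the pole equation. Define $B_{fg}=\int_p(D_{af}D_{bg}+D_{ag}D_{bf})$. In the order just given, the coefficients of $M^2\delta A_{ab}$ are
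\begin{gather*}
\tfrac43C_{ab}-\tfrac16(C_{aa}+C_{bb})-2A_{ab}-\tfrac12(A_{ac}+A_{cb}),\\
\tfrac16(C_{aa}+C_{bb}-2C_{ab})-m_{ab}^2B_{ab},\qquad -C_{ab},
\end{gather*}
and those of $M^2\delta A_{ac}$ are
\begin{gather*}
\tfrac13(2C_{ab}+C_{bc})-\tfrac12(C_{bb}+A_{ab}+A_{cb}),\\
\tfrac16(C_{bc}-C_{ab})-m_{ac}^2B_{ac},\qquad -\tfrac12C_{ab}.
\end{gather*}
Those of $M^2\delta A_{cb}$ follow from $a\leftrightarrow b$. The sum is $\Sigma=-M^2\sum_hR_h\delta A_h$, where $h$ runs over $ab,ac,cb$. With $T_{\pi\eta}=(A_\pi-A_\eta)/(M_\eta^2-M_\pi^2)$, the charged loops have
\begin{equation}
\begin{aligned}
K^+,K^0:&\quad R_\pi=A_K+\tfrac12A_\eta-\tfrac19M_\pi^2T_\eta,\\
K^+:&\quad R_K=\tfrac52A_K+\tfrac12A_\pi+M_K^2(\tfrac29T_\eta+\tfrac13T_{\pi\eta}),\\
K^0:&\quad R_K=\tfrac12A_K+A_\pi+M_K^2(\tfrac29T_\eta-\tfrac13T_{\pi\eta}),\\
\pi^+:&\quad R_\pi=2A_\pi+A_K+M_\pi^2(\tfrac12T_\pi+\tfrac1{18}T_\eta),\\
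\pi^+:&\quad R_K=\tfrac34A_\pi+\tfrac12A_K+\tfrac14A_\eta-\tfrac19M_K^2T_\eta .
\end{aligned}
\label{R}
\end{equation}

Next consider one loop with a vertex from $L_1,\ldots,L_8$. Put $p_{\mu\nu}=D_\mu\varphi(D_\nu\varphi)^*$ and
\[
I_0=p_{\mu\mu}\kappa_{\nu\nu},\qquad I_1=p_{[\mu\nu]}\kappa_{[\mu\nu]},\qquad I_2=p_{(\mu\nu)}\kappa_{(\mu\nu)}.
\]
For $h=ab$ the operators of $L_1,L_2,L_3$ contract to $-32(I_0+I_2-I_1)$, $-16(I_0+3I_2+I_1)$ and $-16(I_0+I_2-I_1)$. For the other loops they give $-32I_0$, $-32I_2$ and $-8(I_0+I_2-I_1)$. The remaining operators feel the field only through $\delta A_h$, which multiplies their on-shell forward $Ph$ amplitude. Hence $\Sigma=-\lambda_0I_0+\lambda_1I_1-\lambda_2I_2$, where $\lambda_0M^2m_h^2+\lambda_2(p_P\cdot p_h)^2$ is the known crossing-even forward tree amplitude \cite{amp}. Explicitly,
\begin{equation}
\begin{aligned}
h=ab:\quad&\lambda_0=16(2\hL_1+\hL_2+\hL_3-2\hL_4-\hL_5+4\hL_6+2\hL_8),\\
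&\lambda_1=16(2\hL_1-\hL_2+\hL_3),\quad\lambda_2=16(2\hL_1+3\hL_2+\hL_3),\\
h=ac,cb:\quad&\lambda_0=8(4\hL_1+\hL_3-4\hL_4-\hL_5+4\hL_6+2\hL_8),\\
&\lambda_1=8\hL_3,\quad\lambda_2=8(4\hL_2+\hL_3).
\end{aligned}
\end{equation}
By Eq.~(\ref{tad}) the field-dependent parts of $I_0,I_1,I_2$ are
\[
M^2m_h^2\,\delta A_h,\qquad-\tfrac14Qq_hA_h\tr\omega^2,\qquad
\tfrac1{24}q_h^2T_h(4\Pi\omega^2\Pi+M^2\tr\omega^2).
\]

After a partial integration, $L_9$ and $L_{10}$ combine into the potential $-(L_9+L_{10})\tr\omega^2\,{\rm Tr}({\cal Q}U{\cal Q}U^\dagger)$, with ${\cal Q}$ the quark charge matrix. This has the form of the electromagnetic mass term, whose loop corrections were studied in Ref.~\cite{Ur}. Expanding to order $\varphi^2\xi^2$ gives $2Q^2(L_9+L_{10})(1-N_P)\tr\omega^2$, where $N_P=2A_{ab}+A_{ac}-\zeta$:
\begin{equation}
N_K=\tfrac14(7A_\pi+14A_K+3A_\eta),\qquad N_\pi=4A_\pi+2A_K .
\end{equation}
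The same potential shifts the internal charged masses, but these do not occur in $C_{ab}$. Division by the full one-loop coefficient of $\Pi^2$, which is $F_P^2$ in our units, produces the first term of $\alpha_E-\beta_M$ in Eq.~(\ref{def}).

The anomaly does not enter at this order, because a single Wess--Zumino vertex has an odd number of mesons.

\section{Three-Meson Intermediate States}
The $\phi\xi^3$ vertex has either no derivative, or one on $\phi$ and one on $\xi$. For $P\to123$ it is therefore of the form $v_0+2\sum_ig_i\,\Pi\cdot\Pi_i$. This is the lowest order scattering amplitude \cite{amp}, $V={\rm const}+\sum_ig_is_i$, with the squared mass of the pair opposite to line $i$ written as $s_i=M^2+m_i^2+2\Pi\cdot\Pi_i$. The channels that contain a charged line are listed below. The weight $w$ includes the squared normalization and the symmetry factor, and $3M_\eta^2=4M_K^2-M_\pi^2$.
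\[
\begin{array}{c|c|c|c|c}
K^+\to&K^0\to&\pi^+\to&w&V\\ \hline
K^-K^+K^+&&\pi^-\pi^+\pi^+&1/2&s_1-2M^2\\
K^+\pi^+\pi^-&K^0\pi^-\pi^+&\pi^+K^+K^-,\ \pi^+\bar K^0K^0&1/4&s_3-M_K^2-M_\pi^2\\
K^+K^0\bar K^0&K^0K^+K^-&&1/4&s_3-2M_K^2\\
K^0\pi^+\pi^0&K^+\pi^-\pi^0&\pi^0K^+\bar K^0&1/8&s_2-s_3\\
K^0\pi^+\eta&K^+\pi^-\eta&\eta K^+\bar K^0&3/8&s_1-4M_K^2/3\\
K^+\pi^0\eta&&&3/16&s_1-4M_K^2/3\\
K^+\pi^0\pi^0&&&1/32&s_1\\
K^+\eta\eta&&&9/32&s_1-8M_K^2/9\\
&&\pi^+\pi^0\pi^0&1/2&s_1-M_\pi^2\\
&&\pi^+\eta\eta&1/18&M_\pi^2
\end{array}
\]

Equation (\ref{heat}) implies $\Pi_\mu K={i\over2}(\Omega z)_\mu K$ and $K\Pi_\mu={i\over2}(z\Omega)_\mu K$. In $\Pi_\mu K\Pi_\nu$ there is the additional contraction ${1\over2}\Omega_{\mu\nu}K$. The product ${\cal K}=K_1K_2K_3$ is a Gaussian of the same type, with charge $Q$ and $\Omega=\sum\Omega_i$. Each factor of $z$ can thus be traded for the external $\Pi$, and the sunset integrand is exactly
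\begin{gather}
\big[(v_0+2\Pi\Lambda_1\Pi)^2+2\Pi\Lambda_2\Pi\big]{\cal K},\label{exact}\\
\Lambda_1={\sum g_i\Omega_i\over\Omega},\qquad
\Lambda_2=\Big(\sum g_i^2\Omega_i-\Omega\Lambda_1^2\Big){\Omega+2Q\omega\over\Omega}.\nonumber
\end{gather}
The last factor in $\Lambda_2$ comes from moving $\Pi$ through ${\cal K}$.

To expand this, set $1/\tau=\sum1/\tau_i$, $x_i=\tau/\tau_i$, $\bar g=\sum x_ig_i$ and $\delta_i=g_i-\bar g$. Define
\begin{equation}
\begin{gathered}
E=\sum{q_i^2\over x_i}-Q^2,\qquad H=\sum{q_i^2\over x_i^2}-Q^2+2E,\\
G_n=\sum q_i^nx_i^{1-n}\delta_i,\qquad J_n=\sum q_i^nx_i^{1-n}\delta_i^2 .
\end{gathered}
\end{equation}
From $\tau\Omega_i=x_i-q_i\tau\omega+q_i^2\tau^2\omega^2/(3x_i)+\cdots$ we obtain
\begin{align*}
\Lambda_1&=\bar g-G_1\tau\omega+(\tfrac13G_2-QG_1)\tau^2\omega^2,\\
\tau\Lambda_2&=J_0+(2QJ_0-J_1)\tau\omega+(\tfrac13J_2-G_1^2-2QJ_1+2Q^2J_0)\tau^2\omega^2 .
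\end{align*}
In each eigenplane of $\omega$ the proper time of ${\cal K}$ is $\tau-E\tau^3\omega^2/3$. Comparing determinants then gives
\[
{\cal K}=\Big({x_1x_2x_3\over16\pi^2\tau^2}\Big)^{2-\epsilon}e^{-\tau\Pi^2}
\big[1+\tfrac13E\tau^3\Pi\omega^2\Pi-\tfrac1{12}H\tau^2\tr\omega^2\big].
\]
We now use $\Pi\omega\Pi=-{1\over2}Q\tr\omega^2$ and $\Pi^2=-M^2$. The field-dependent part of the sunset becomes $\Sigma=\sum w\av{{1\over4}X\tr\omega^2-Y\Pi\omega^2\Pi}$, with
\begin{equation}
\begin{aligned}
Y={}&\tfrac13Ev^2\tau^3+\tfrac23\big[2v(G_2-3QG_1)-M^2EJ_0\big]\tau^2\\
&+\tfrac23\big(J_2-3G_1^2-6QJ_1+6Q^2J_0\big)\tau,\\
X={}&\tfrac13Hv^2\tau^2-\big(\tfrac23M^2HJ_0+8QG_1v\big)\tau+4Q(2QJ_0-J_1).
\end{aligned}
\label{XY}
\end{equation}
Here $v$ is the value of $V$ at $s_i=m_i^2+M^2(1-2x_i)$. The brackets from now on denote the integral over $\tau$ and the simplex $\sum x_i=1$:
\begin{equation}
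\av{\tau^np}=\bar\mu^{4\epsilon}\Gamma(n-1+2\epsilon)\int{d^2x\;p(x)\over(x_1x_2x_3)^\epsilon\Delta^{n-1+2\epsilon}},
\qquad\Delta=\sum{m_i^2\over x_i}-M^2 .
\end{equation}
In every channel $\Delta\ge(\sum m_i)^2-M^2>0$.

It remains to extract the poles. Put $1+y=x_1\Delta/m_1^2$, and let ${\cal D}$ be the linear map defined by the Dirichlet integral
\[
{\cal D}[x_1^{n_1}x_2^{n_2}x_3^{n_3}]=\Big({\bar\mu^2\over m_1^2}\Big)^{2\epsilon}\Gamma(1+2\epsilon)
{\Gamma(n_1+1+\epsilon)\Gamma(n_2+1-\epsilon)\Gamma(n_3+1-\epsilon)\over\Gamma(n_1+n_2+n_3+3-\epsilon)} .
\]
Subtracting the first one or two Taylor terms in $y$ gives, for polynomial $p$ and up to ${\cal O}(\epsilon)$,
\begin{equation}
\begin{aligned}
\av{\tau p/x_1}&={{\cal D}[p/x_1]\over2\epsilon}-\int d^2x\,{p\over x_1}\ln(1+y),\\
m_1^2\av{\tau^2p/x_1^2}&={\cal D}[p/x_1]-\int d^2x\,{p\over x_1}{y\over1+y},\\
\av{\tau x_2x_3/x_1^2}&={{\cal D}[(1-2\epsilon y)x_2x_3/x_1^2]\over2\epsilon}-\int d^2x\,{x_2x_3\over x_1^2}[\ln(1+y)-y].
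\end{aligned}
\label{fp}
\end{equation}
The three remainders are bounded by multiples of $|y|^{1/2}$, $|y|^{1/2}$ and $|y|^{3/2}$, and $y={\cal O}(x_1/(x_2x_3))$. The integrals therefore converge uniformly near $\epsilon=0$, which justifies setting $\epsilon=0$ in them.

These formulas and their permutations cover every divergent term of Eq.~(\ref{XY}), because
\begin{equation}
J_0=\sum_{i<j}x_ix_j(g_i-g_j)^2,\qquad \av p=-{\av{\tau\Delta p}\over1-2\epsilon}.
\label{aux}
\end{equation}
All other terms converge at $\epsilon=0$ as they stand.

\section{$\pi,K$ Polarizabilities}
Collecting the graphs by means of Eq.~(\ref{dict}), we find
\begin{align}
d_+={}&\sum w\av Y+{1\over6}\sum_hq_h^2\lambda_2^hT_h+r_+,\label{plus}\\
M^2d_-={}&\sum w\av{M^2Y+X}+{M^2\over3}\sum_hq_h^2\,\epsilon T_h\Big(\lambda_0^h+{R_h\over m_h^2}\Big)\nonumber\\
&-\sum_hQq_h\lambda_1^hA_h-8Q^2(\hL_9+\hL_{10})N_P+r_-.\label{minus}
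\end{align}
The $r_\pm$ are the tree terms of the order $p^6$ Lagrangian \cite{BCE}. The operator $\Pi\omega^2\Pi$ is already of sixth order, so $r_+$ is independent of the quark masses, while $r_-$ is linear in them. The exchange $d\leftrightarrow s$ leaves ${\cal Q}$ unchanged and turns $\pi^+$ into $K^+$. Hence
\begin{equation}
r_+(K^+)=r_+(\pi^+).\label{Uspin}
\end{equation}

For $r_\pm$ to remove the divergences, all poles must be polynomial in the masses. We have $\hL_i=\hL_i^r-\Gamma_i/(2\epsilon)$, with \cite{GL}
\[
(\Gamma_1,\ldots,\Gamma_6,\Gamma_8)=(\tfrac3{32},\tfrac3{16},0,\tfrac18,\tfrac38,\tfrac{11}{144},\tfrac5{48}),\qquad\Gamma_9+\Gamma_{10}=0 .
\]
Let $\int_i$ denote the average over the edge $x_i=0$, and let $j,k$ be the other two lines. By Eq.~(\ref{fp}), line $i$ contributes $\frac13q_i^2T_i^2\int_i\delta_i^2$ to $\av Y$. Summing over the table gives $t_hT_h^2$ for each charged $h$, with $t_h=\frac12$ for $h=ab$ and $t_h=\frac14$ otherwise. The pole of $\lambda_2^h$ contributes $-2t_hT_h/\epsilon$. Together they give $t_h(k_h^2-1/\epsilon^2)$, whose pole is local.

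In $\av{M^2Y+X}$ the coefficient of $T_i^2$ is $2Qq_im_i^2(g_i-g_j)(g_i-g_k)$. This sums to zero for each species, in agreement with the finiteness of $\lambda_1$. Finally, the coefficient of $1/(3\epsilon m_h^2)$ in Eq.~(\ref{minus}) is
\begin{equation}
\sum w\Big[\int_iv^2+M^2(g_j-g_k)^2(m_j^2+m_k^2-\tfrac13M^2)\Big]+M^2\epsilon R_h\big|_{\epsilon=0},
\end{equation}
where the sum runs over charged lines of species $h$. The table and Eq.~(\ref{R}) give $\frac{47}{18}M^2m_h^2$ for $h=ab$ and $\frac{11}{36}M^2m_h^2$ otherwise, so this pole is local too. The renormalized results are thus the $\epsilon^0$ terms of Eqs.~(\ref{plus}) and (\ref{minus}), with $r_\pm\to r_\pm^r(\mu)$.

For equal masses the integrals can be done in closed form. At $M=1$ one has $x_1x_2x_3\Delta=\prod_{i<j}(x_i+x_j)$. One integration is then elementary, and the other involves only logarithms and rational functions with poles at $0,\pm1$. With $\Theta=\epsilon T^2=1/\epsilon-2k$,
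\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
p&\av{\tau p}&\av{\tau^2p}&\av{\tau^3p}\\ \hline
1&\frac14\Theta-\frac38&\frac52-\frac{\pi^2}4&\frac{15\pi^2}{16}-\frac{37}4\\
x_1^2&\frac1{24}\Theta-\frac{19}{288}&\frac{89}{36}-\frac{\pi^2}4&\frac{97\pi^2}{48}-\frac{359}{18}\\
1/x_1&\frac12(T^2+\Theta-1)&1-\frac{\pi^2}{12}&\frac{11\pi^2}{48}-\frac94\\
x_2^2/x_1&\frac16T^2+\frac1{18}\Theta-\frac1{54}&\frac{31}{36}-\frac{\pi^2}{12}&\frac{35\pi^2}{48}-\frac{259}{36}
\end{array}
\]
and
\begin{gather*}
\av{\tau^2/x_1^2}=\Theta+2-\tfrac{\pi^2}4,\qquad
\av{\tau^2x_2^2/x_1^2}=\tfrac13\Theta+\tfrac{20}9-\tfrac{\pi^2}4,\\
\av{\tau x_2x_3/x_1^2}=-\tfrac14T^2-\tfrac{23}{24}\Theta-\tfrac{107}{144}.
\end{gather*}
The other moments follow from permutations, $\sum x_i=1$ and Eq.~(\ref{aux}).

Consider first the charged pion with two flavors. Its three-pion channels give
\begin{equation}
\begin{aligned}
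\sum w\av Y&=\tfrac49T^2-\tfrac{53}{108}\Theta-\tfrac{10681}{1296}+\tfrac{15}{16}\pi^2,\\
\sum w\av{Y+X}&=-\tfrac{23}9\Theta-\tfrac{911}{108}+\tfrac{53}{48}\pi^2 .
\end{aligned}
\end{equation}
In this theory $R_\pi=2A+T/2$, $N_\pi=4A$ and $\hL_9+\hL_{10}=\bar l_\Delta/12$. The other couplings are $\lambda_0=8l_1+4l_2+4l_3$, $\lambda_1=8l_1-4l_2$ and $\lambda_2=8l_1+12l_2$, where $l_i=\frac12\gamma_i(\bar l_i+l-1/\epsilon)$, $\gamma_i=\frac13,\frac23,-\frac12$ and $l=k-1$. Apart from the counterterms we get
\begin{equation}
\begin{aligned}
d_+={}&-\tfrac49l^2+\tfrac{53}{54}l-\tfrac29(\bar l_1+3\bar l_2)(l+1)-\tfrac{8833}{1296}+\tfrac{15}{16}\pi^2,\\
d_-={}&\big[\tfrac{65}9-\tfrac43(\bar l_1-\bar l_2+2\bar l_\Delta)\big]l+\tfrac49(\bar l_1+\bar l_2)-\tfrac13\bar l_3-\tfrac{263}{108}+\tfrac{53}{48}\pi^2 .
\end{aligned}
\end{equation}
These agree with Eqs.~(6.3) and (6.4) of Ref.~\cite{GIS}, including the rational and $\pi^2$ terms. The only difference is the mass-independent constant $\frac43\bar l_\Delta(\bar l_4+l)$, which the choice of the $l_4$ operator moves into $r_-$.

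The strange channels can be tested separately. Replace the charges by $I_3$ and let $M_\pi\to0$. The kaon-loop terms in $d_+(\pi^+)$ become
\[
\tfrac19k_\pi k_K+\tfrac5{72}k_K^2+\big[\tfrac{79}{216}-\tfrac23(4\hL^r_2+\hL^r_3)\big]k_K+{\rm const}.
\]
The first term is the one-loop matching of $l_1$ and $l_2$ \cite{GL}. The others reproduce the logarithms of $-4(16\pi^2)^2(x_9+x_{10}-2x_{11}-4x_{20})$, in the notation of Table 3 of Ref.~\cite{GHIS}.

We turn to the kaon. At the flavor symmetric point, with all couplings renormalized, the $K^+$ has
\begin{equation}
\begin{aligned}
d_+={}&\tfrac34k^2+\big[\tfrac{37}{24}-\tfrac43(4\hL_1+10\hL_2+3\hL_3)\big]k-\tfrac{23755}{1728}+\tfrac{505}{324}\pi^2+r_+,\\
d_-={}&\tfrac{227}{18}k-\tfrac{7535}{432}+\tfrac{71}{36}\pi^2+\tfrac13(\lambda_0^{ab}+\lambda_0^{ac})\\
&-\big[\lambda_1^{ab}+\lambda_1^{ac}+48(\hL_9+\hL_{10})\big](k-1)+r_-/M^2 .
\end{aligned}
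\label{symc}
\end{equation}
The $\pi^+$ column of the table gives the same result from different channels, as it must. The $K^0$ has
\begin{equation}
\begin{aligned}
d_+&=\tfrac12k^2+\big[\tfrac79-\tfrac83(4\hL_2+\hL_3)\big]k-\tfrac{955}{54}+\tfrac{203}{108}\pi^2+r_+,\\
d_-&=\tfrac{79}{54}k-\tfrac{347}{72}+\tfrac7{12}\pi^2+\tfrac23\lambda_0^{ac}+r_-/M^2 .
\end{aligned}
\label{symn}
\end{equation}

For unequal masses, let $S_P$ be the $\epsilon^0$ term of $\sum w\av Y-\sum_ht_h(T_h^2-k_h^2)$, with $h$ charged. It is a function of the masses and $\mu$ alone, given by Eqs.~(\ref{XY}) and (\ref{fp}). Equations (\ref{plus}) and (\ref{Uspin}) now yield, through order $p^6$,
\begin{multline}
{(\alpha_E+\beta_M)_{K^+}\over M_K}-{(\alpha_E+\beta_M)_{\pi^+}\over M_\pi}\\
={\alpha\over(4\pi F_\pi)^4}\Big[S_K-S_\pi-{64\pi^2\over3}(4L_1^r+2L_2^r+L_3^r)\ln{M_K^2\over M_\pi^2}\Big].
\label{LET}
\end{multline}
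No coupling of order $p^6$ remains. The running of the $L_i^r$ cancels that of the term $(k_K^2-k_\pi^2)/4$ in $S_K-S_\pi$.

The following numbers are only an illustration and play no part in the derivation. Take $M_\pi^2/M_K^2=0.08$ and $\mu=e^{1/2}M_K$. A hand estimate, using mass expansions and coarse quadrature, gives $S_K\approx1.33$ and $S_\pi\approx1.78$. In units of $10^{-4}\,{\rm fm}^3$,
\begin{equation}
(\alpha_E+\beta_M)_{K^+}\approx3.54\,(\alpha_E+\beta_M)_{\pi^+}-0.07-81\,(4L_1^r+2L_2^r+L_3^r).
\end{equation}
The fits of Ref.~\cite{BE} place the last combination roughly between $0.4\times10^{-3}$ and $3\times10^{-3}$. The pion value $0.16$ of Ref.~\cite{GIS} then implies about $0.25$--$0.45$ for the kaon, compared with $0.36$ from $K^*$ exchange \cite{St}. This range omits both the large uncertainty of the pion input and higher orders.

\section{Conclusions}
Both dipole polarizabilities of the charged and neutral kaon are now known through two loops, as are those of the charged pion with three flavors. Equation (\ref{LET}) replaces the one-loop rule $\alpha_E=-\beta_M$ by a relation between kaon and pion that needs no new parameter. Several tasks remain: i) the constants $r_\pm$ are not fixed by symmetry, and lattice results compared with Eqs.~(\ref{symc}) and (\ref{symn}) would constrain them; ii) the convergent integrals should be evaluated precisely at the physical masses; iii) the nearby $K^*$ may produce sizable corrections of order $p^8$, which a forward-angle kaon Primakoff measurement could probe through Eq.~(\ref{LET}).

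\end{document}
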